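\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Mat{{\rm Mat}}
\def\op{{\rm op}}
\def\can{{\rm can}}
\def\tl{\triangleleft}

\begin{document}
\title{The homotopy type of the cochain complex\\ of an entwining structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cochains of an algebra $A$ entwined with a coalgebra $C$ form a weak comp algebra, whose two cup products were shown by Brzezi\'nski to be opposite in cohomology. This relation is lifted to an explicit $A_\infty$-isomorphism. It is then proved, over any field, that the homotopy category of weak comp algebras with identity is equivalent to that of non-negatively graded dg algebras. In particular, every natural operation on their cohomology is a polynomial in the cup product. Finally, for any given coalgebra $C$ of dimension at least two, every unital non-negatively graded dg algebra is realised, up to quasi-isomorphism, by the entwined cochains of a $C$-Galois extension. The bound on the dimension is sharp.
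\end{abstract}

\section{Introduction}
Entwining structures were introduced by Brzezi\'nski and Majid \cite{BM}. In \cite{B} Brzezi\'nski attached to each of them a complex $C_\psi(A)$ with two associative products $\cup$ and $\sqcup$. His main theorem \cite[Theorem~4.3, Corollary~4.9]{B} says that
\begin{equation}\label{twist}
\xi\cup\eta=(-1)^{mn}\eta\sqcup\xi
\end{equation}
for cohomology classes of degrees $m$ and $n$. For the Hochschild complex this is Gerstenhaber's commutativity theorem \cite{G}. There it is only the first layer of a much larger structure, which includes a Lie bracket and is described by Deligne's conjecture \cite{GV,MS}. We determine the whole structure that lies behind (\ref{twist}). The relation holds on cochains up to coherent homotopy, the dg algebra given by either product is a complete invariant, and this dg algebra can be arbitrary.

We work over a field $k$ of any characteristic. Complexes are cochain complexes concentrated in degrees $\geq0$. The same applies to dg algebras, which are associative but need not have a unit. Ungraded algebras are unital. Two objects of a category are {\em quasi-isomorphic} if a finite chain of quasi-isomorphisms joins them in that category. The opposite $R^\op$ of a dg algebra has the product $(f,g)\mapsto(-1)^{mn}gf$, for $f\in R^m$, $g\in R^n$. For algebras $B\subseteq A$ we write $C(B,A)$ for the dg algebra of Hochschild cochains of $B$ with values in $A$, and $HH^*(B,A)$ for its cohomology. A coalgebra has counit $\eps$ and coproduct $c\mapsto c_{(1)}\otimes c_{(2)}$.

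\begin{definition}{\rm \cite[Definition~4.4]{B}}
A {\em weak comp algebra} is a graded space $V=\bigoplus_{m\geq0}V^m$ with an element $\pi\in V^2$ and linear maps $\diamond_i:V^m\otimes V^n\to V^{m+n-1}$, $0\leq i<m$, such that, for $f\in V^m$, $g\in V^n$, $h\in V^p$,

{\rm (W1)} $(f\diamond_ig)\diamond_jh=f\diamond_i(g\diamond_{j-i}h)$ when $i\leq j<i+n$;

{\rm (W2)} $(f\diamond_ig)\diamond_jh=(f\diamond_jh)\diamond_{i+p-1}g$ when $j<i$ and one of $g,h$ is $\pi$;

{\rm (W3)} $\pi\diamond_0\pi=\pi\diamond_1\pi$.
\end{definition}

An {\em identity} of $V$ is an element $\iota\in V^1$ with $\iota\diamond_0f=f=f\diamond_i\iota$ for all $f$ and $i$. Morphisms preserve the $\diamond_i$, the element $\pi$ and, where it is part of the structure, the identity. For $f\in V^m$ put
$$
\partial_0f=\pi\diamond_1f,\qquad \partial_jf=f\diamond_{j-1}\pi\quad(1\leq j\leq m),\qquad \partial_{m+1}f=f^*=\pi\diamond_0f .
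$$
These maps satisfy the cosimplicial identities for cofaces. We call $\partial_1,\ldots,\partial_m$ the {\em inner} cofaces. By \cite[Propositions~4.5 and 4.7]{B}, the formulae
$$
d=\sum_j(-1)^j\partial_j,\qquad f\cup g=f^*\diamond_mg,\qquad f\sqcup g=(\pi\diamond_1g)\diamond_0f
$$
define two dg algebras $(V,\cup)$ and $(V,\sqcup)$.

\begin{example}\rm
An {\em entwining structure} $(A,C)_\psi$ is given by an algebra $A$, a coalgebra $C$ and a linear map $\psi:C\otimes A\to A\otimes C$, written $c\otimes a\mapsto a_\alpha\otimes c^\alpha$, such that
\begin{gather*}
(aa')_\alpha\otimes c^\alpha=a_\alpha a'_\beta\otimes c^{\alpha\beta},\qquad 1_\alpha\otimes c^\alpha=1\otimes c,\\
a_\alpha\otimes (c^\alpha)_{(1)}\otimes (c^\alpha)_{(2)}=a_{\beta\alpha}\otimes c_{(1)}^\alpha\otimes c_{(2)}^\beta,\qquad a_\alpha\eps(c^\alpha)=a\eps(c).
\end{gather*}
By \cite[Proposition~4.10]{B}, the spaces $C^n_\psi(A)=\Hom(C\otimes A^{\otimes n},A)$ form a weak comp algebra, with $\pi(c,a,a')=\eps(c)aa'$ and
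$$
(f\diamond_ig)(c,a^1,\ldots)=f\bigl(c_{(1)},a^1_{\alpha_1},\ldots,a^i_{\alpha_i},g(c_{(2)}^{\alpha_1\ldots\alpha_i},a^{i+1},\ldots,a^{i+n}),a^{i+n+1},\ldots\bigr).
$$
It has the identity $\iota(c,a)=\eps(c)a$, and the cocycle $c\mapsto\eps(c)1$ is a unit for $\cup$. Its cohomology is denoted by $H_\psi(A)$. We shall need the formulae
\begin{align}
(\partial_0f)(c,a^1,\ldots,a^{m+1})&=a^1_\alpha f(c^\alpha,a^2,\ldots,a^{m+1}),\label{d0}\\
(f\sqcup g)(c,a^1,\ldots,a^{m+n})&=f(c_{(2)},a^1,\ldots,a^m)_\alpha\, g(c_{(1)}^\alpha,a^{m+1},\ldots,a^{m+n}).\label{sq}
\end{align}
\end{example}

\begin{example}\rm\cite{BH}
Let an algebra $A$ be a right $C$-comodule, with coaction $\rho(a)=a_{(0)}\otimes a_{(1)}$. Let $B$ consist of the $b\in A$ such that $\rho(ba)=b\rho(a)$ for all $a$. One calls $B\subseteq A$ a {\em $C$-Galois extension} if the map $\can:A\otimes_BA\to A\otimes C$, $a\otimes a'\mapsto a\rho(a')$, is bijective. In that case there is a unique entwining structure, called {\em canonical}, for which
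\begin{equation}\label{module}
\rho(aa')=a_{(0)}a'_\alpha\otimes a_{(1)}^\alpha .
\end{equation}
\end{example}

Weak comp algebras have since been found in secondary Hochschild cohomology by Balodi, Banerjee and Naolekar \cite{BBN}, and in Davydov--Yetter cohomology with coefficients by Balodi, Banerjee and Kour \cite{BBK}. Both papers obtain (\ref{twist}) for the full complex and a Gerstenhaber algebra for an equivariant subcomplex. For finite-dimensional $C$, Lindell \cite{L} identifies the dual equivariant complex, as a $B_\infty$-algebra, with the opposite of a relative Hochschild complex. These subcomplexes are {\em comp algebras}, that is, they satisfy (W2) for all $g$ and $h$. For the full complex we know of no earlier result on the two products that goes beyond (\ref{twist}) and the single homotopy used to prove it.

We proceed in the following order. Section~2 lifts (\ref{twist}) to an $A_\infty$-isomorphism $(V,\sqcup)^\op\to(V,\cup)$, for every weak comp algebra (Theorem~\ref{ainf}). Section~3 computes the cohomology of free weak comp algebras. In Section~4 we deduce that $V\mapsto(V,\cup)$ is an equivalence of homotopy categories (Theorem~\ref{equiv}). This determines all natural cohomology operations and rules out a natural Gerstenhaber bracket. Section~5 compares the cochains of a Galois extension with Hochschild cochains. In Section~6 we use the comparison to show that every unital dg algebra comes from an algebra entwined with any prescribed coalgebra of dimension at least two (Theorem~\ref{real}).

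\section{Higher homotopies between the cup products}
In this section $V$ is a weak comp algebra, with or without identity. For $f\in V^m$ put $|f|=m-1$, and let $f\circ_ig=(-1)^{i|g|}f\diamond_ig$. The operations $\circ_i$ satisfy (W1) as it stands, and (W2) with the sign $(-1)^{|g||h|}$.

A {\em composite} is an expression $z_1\diamond_{i_2}z_2\cdots\diamond_{i_r}z_r$, bracketed from the left. Draw an element of $V^m$ as a vertex with $m$ ordered inputs. A composite is then specified by a labelled planar rooted tree, some of whose inputs may be unoccupied, and an {\em admissible order}. By this we mean a total order of the vertices in which every vertex precedes those grafted on it.

\begin{lemma}\label{coh}
(1) Every bracketed expression in the $\diamond_i$ equals the composite that has the same tree and whose vertices are ordered as they are written.

(2) A composite depends only on its tree and on the order of the vertices not labelled by $\pi$.

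The same holds for the $\circ_i$, up to the Koszul sign of the reordering in (2).
\end{lemma}
\begin{proof}
Part (1) is a repeated application of (W1). Two admissible orders as in (2) are linear extensions of one partial order, generated by the tree and the order of the vertices other than $\pi$. They are therefore connected by transpositions of adjacent incomparable vertices. Two such vertices are grafted on different inputs of the composite of all earlier vertices, and one of them is $\pi$. Hence (W2) applies.
\end{proof}

The differential of the bar construction of a dg algebra has the components $\delta f=(-1)^{m-1}df$ and $b(f,g)=(-1)^{m(n-1)}fg$, where $f,g$ have degrees $m,n$. An {\em $A_\infty$-morphism} from a dg algebra with components $\delta,b'$ to one with components $\delta,b$ is a morphism of their bar constructions. Thus it is a family of $r$-linear maps $F_r$ of degree $1-r$, $r\geq1$, such that
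\begin{multline}\label{morph}
\sum_{j=1}^rs_jF_r(f_1,\ldots,\delta f_j,\ldots,f_r)+\sum_{j=1}^{r-1}s_jF_{r-1}(f_1,\ldots,b'(f_j,f_{j+1}),\ldots,f_r)\\
=\delta F_r(f_1,\ldots,f_r)+\sum_{j=1}^{r-1}b\bigl(F_j(f_1,\ldots,f_j),F_{r-j}(f_{j+1},\ldots,f_r)\bigr),
\end{multline}
where $s_j=(-1)^{|f_1|+\cdots+|f_{j-1}|}$. It is an isomorphism if $F_1$ is bijective.

\begin{theorem}\label{ainf}
For every weak comp algebra $V$, the maps $F_1={\rm id}$ and
$$
F_r(f_1,\ldots,f_r)=\sum_{i_2\leq i_3\leq\cdots\leq i_r}f_1\circ_{i_2}f_2\circ_{i_3}\cdots\circ_{i_r}f_r
$$
form a natural $A_\infty$-isomorphism $(V,\sqcup)^\op\to(V,\cup)$.
\end{theorem}
\begin{proof}
For $f\in V^m$ the maps in (\ref{morph}) are
\begin{gather*}
\delta f=\pi\circ_0f+\pi\circ_1f-(-1)^{|f|}\sum_if\circ_i\pi,\\
b(f,g)=(\pi\circ_0f)\circ_mg,\qquad b'(f,g)=-(\pi\circ_1f)\circ_0g .
\end{gather*}
The condition $i_2\leq\cdots\leq i_r$ says that the vertices are taken in {\em preorder}: first the root, then its subtrees from left to right, each in preorder. So $F=F_r(f_1,\ldots,f_r)$ is the sum over all trees with preorder $f_1,\ldots,f_r$.

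Let $\mathcal T$ be the set of trees with vertices $f_1,\ldots,f_r$ and one further vertex $\pi$, whose preorder lists the $f_j$ as $f_1,\ldots,f_r$. To evaluate such a tree, choose an admissible order that lists the $f_j$ in this way. Form the composite with the $\circ_i$, and multiply it by $s_j$ if exactly $j-1$ vertices precede $\pi$. By Lemma~\ref{coh} the value does not depend on the choice. Let $\Sigma$ be the sum of all the values. Let $\Sigma_{\rm root}$ be the part in which $\pi$ is the root, and $\Sigma_{\rm top}$ the part in which both inputs of $\pi$ are unoccupied.

Expand $\delta f_j$ in the first sum of (\ref{morph}). Contracting the edge from $\pi$ to its parent shows that the terms containing $f_j\circ_i\pi$ add up to $-(\Sigma-\Sigma_{\rm root})$. The terms containing $\pi\circ_0f_j$ give the trees of $\mathcal T$ in which the left input of $\pi$ is occupied.

The terms containing $\pi\circ_1f_j$ are of two kinds. Those in which the first input of $\pi\circ_1f_j$ is unoccupied give the trees of $\mathcal T$ in which only the right input of $\pi$ is occupied. In the others, this input carries the next vertex in the preorder, which is $f_{j+1}$. Contracting that edge produces the vertex $(\pi\circ_1f_j)\circ_0f_{j+1}=-b'(f_j,f_{j+1})$, so these terms cancel the second sum of (\ref{morph}).

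The left-hand side of (\ref{morph}) is therefore $(\Sigma-\Sigma_{\rm top})-(\Sigma-\Sigma_{\rm root})=\Sigma_{\rm root}-\Sigma_{\rm top}$. This is the right-hand side, because $\Sigma_{\rm top}=(-1)^{|F|}\sum_iF\circ_i\pi$ and
$$
\Sigma_{\rm root}=\pi\circ_0F+\pi\circ_1F+\sum_{j=1}^{r-1}b\bigl(F_j(f_1,\ldots,f_j),F_{r-j}(f_{j+1},\ldots,f_r)\bigr).
$$
\end{proof}

The case $r=2$ of (\ref{morph}) is \cite[Theorem~4.8]{B}. The bar construction of a comp algebra is a Hopf algebra, and Chen, Li and Wang \cite[Theorem~1.1]{CLW} obtain an isomorphism of this kind from its antipode. Our formula is modelled on that antipode, but its proof needs no product on the bar construction.

\section{Free weak comp algebras}
From now on weak comp algebras have an identity, unless we say otherwise. For a complex $X$, let $W(X)$ be the weak comp algebra generated by the graded space $X$, subject to the requirement that $X\to W(X)$ be a chain map. It is the direct sum of the subcomplexes $W_r(X)$, $r\geq0$, spanned by the expressions containing exactly $r$ elements of $X$. We call $r$ the {\em weight}.

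Let $Y$ be a graded space with cofaces and $G\to Y$ a graded linear map. Write $[n]=\{0,\ldots,n\}$. Composites of inner cofaces with target $Y^n$ correspond to increasing maps into $[n]$ that preserve both end points. These correspond in turn to subsets $S\subseteq[n]$ containing $0$ and $n$. We thus get maps
$$
\bigoplus_{\{0,n\}\subseteq S\subseteq[n]}G^{|S|-1}\longrightarrow Y^n .
$$
Their images form a graded subspace $\langle G\rangle$. If they are all bijective, we say that $Y$ is {\em freely generated} by $G$.

A {\em word} of weight $r$ is a composite $\iota\diamond_{i_1}z_1\diamond_{i_2}\cdots\diamond_{i_r}z_r$ in which each {\em letter} $z_j$ is $x_j$ or $x_j^*$, with $x_j\in X^{q_j}$. Its {\em shape} consists of the degrees $q_j$, the indices $i_j$ and the positions of the stars. Let $G_r(X)$ be the direct sum of the spaces $X^{q_1}\otimes\cdots\otimes X^{q_r}$ over all shapes, graded by the degree of the word. Evaluation of words gives a map $G_r(X)\to W_r(X)$.

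\begin{proposition}\label{free}
(1) $W_r(X)$ is freely generated by $G_r(X)$.

(2) $W_0(X)$ is acyclic. For $r\geq1$ the map $X^{\otimes r}\to W_r(X)$, $x_1\otimes\cdots\otimes x_r\mapsto x_1\cup\cdots\cup x_r$, is a quasi-isomorphism.
\end{proposition}

Part (2) is suggested by a theorem of Kaufmann and Zhang \cite{KZ}: the cells of the cactus model of the little discs operad that are compatible with one total order form a permutohedron. Our proof is algebraic and rests on two lemmas. The first shows that the words generate.

\begin{lemma}\label{span}
Let $X$ be a subcomplex and $G$ a graded subspace of a weak comp algebra. Let $G'$ be spanned by all $g\diamond_jx$ and $g\diamond_jx^*$ with $g\in G$, $x\in X$. Then $\langle G\rangle\diamond_iX\subseteq\langle G'\rangle$ for all $i$.
\end{lemma}
\begin{proof}
The space $Z=\langle X+X^*\rangle$ is stable under all cofaces. Indeed, the two outer cofaces can be moved past the inner ones, and for $x\in X^q$ we have
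$$
x^{**}=\partial_{q+1}x^*,\qquad \partial_0x=dx-\sum_{j\geq1}(-1)^j\partial_jx,\qquad \partial_0(x^*)=(\partial_0x)^* .
$$
We show that $y\diamond_iz\in\langle G'\rangle$ for $y\in\langle G\rangle$ and $z\in Z$, by induction on the number of inner cofaces in $y$. For $y\in G$ this follows from (W1). Let $y=y'\diamond_j\pi$. If $i=j$ or $i=j+1$, then $y\diamond_iz=y'\diamond_j(\pi\diamond_{i-j}z)$, and $\pi\diamond_{i-j}z\in Z$. Otherwise (W2) expresses $y\diamond_iz$ as an inner coface of some $y'\diamond_{i'}z$.
\end{proof}

Next we build a model of $W(X)$. Let $Y$ be a cosimplicial vector space, viewed as a functor on non-empty finite totally ordered sets. Define $(Y\tl X)^n$ by generators $[y,t,x]$, linear in $y$ and in $x$, where
$$
x\in X^q,\qquad t=(t_0\leq\cdots\leq t_q)\mbox{ in }[n],\qquad y\in Y([0,t_0]\amalg[t_q,n])=Y^{t_0+1+n-t_q}.
$$
Here $\amalg$ is the ordered disjoint union. The relations are that $[y,t,x]=0$ if $t$ has a repeated entry, and that
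\begin{equation}\label{rel}
[y,t,dx]=\sum_l(-1)^l[y,t\setminus t_l,x].
\end{equation}
On the right, $y$ is pushed forward along the evident inclusion of index sets. If $t$ has a repeated entry, then (\ref{rel}) follows from the first relation. A monotone map $[n]\to[n']$ acts on $t$, and it acts on $y$ through its restrictions to the two intervals. This preserves the relations, so $Y\tl X$ is a cosimplicial vector space.

For $y\in Y^p$, $x\in X^q$ and $0\leq i<p$, put
$$
y\diamond_ix=[y,(i,i+1,\ldots,i+q),x]\in(Y\tl X)^{p+q-1},\qquad y\diamond_ix^*=(\partial_{i+1}y)\diamond_ix .
$$
The definitions give
\begin{align}
\partial_j(y\diamond_ix)&=(\partial_jy)\diamond_{i+1}x\qquad(0\leq j\leq i),\label{ra}\\
\partial_{j+q-1}(y\diamond_ix)&=(\partial_jy)\diamond_ix\qquad\quad(i+2\leq j\leq p+1),\label{rb}\\
y\diamond_idx&=(\partial_{i+1}y)\diamond_{i+1}x+\sum_{l=1}^q(-1)^l\partial_{i+l}(y\diamond_ix)+(-1)^{q+1}y\diamond_ix^*.\label{rc}
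\end{align}

\begin{lemma}\label{model}
Suppose that $Y$ is freely generated by $G$.

(1) $Y\tl X$ is freely generated by the sum of two copies of $\bigoplus_{0\leq i<p}G^p\otimes X$, mapped to it by $g\diamond_ix$ and by $g\diamond_ix^*$.

(2) The map $\kappa:Y\otimes X\to Y\tl X$, given by $y\otimes x\mapsto(\partial_{p+1}y)\diamond_px$ for $y\in Y^p$, is a quasi-isomorphism of complexes.
\end{lemma}
\begin{proof}
(1) By assumption, $Y([0,t_0]\amalg[t_q,n])$ is the direct sum of the spaces $G^{|S'|+|S''|-1}$ over all sets with $0\in S'\subseteq[0,t_0]$ and $n\in S''\subseteq[t_q,n]$. The relations preserve the pair $(S',S'')$. Hence
$$
(Y\tl X)^n=\bigoplus_{S',S''}G^{|S'|+|S''|-1}\otimes X(u,v),\qquad u=\max S'\leq v=\min S''.
$$
Here $X(u,v)$ is generated by the symbols $[t,x]$, where $t$ is a $q$-face of the simplex with vertices $u,\ldots,v$ and $x\in X^q$. Its relators are $\lambda(t,x)=[t,dx]-[\partial t,x]$, where $t$ is a $(q+1)$-face and $\partial t$ is its simplicial boundary.

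If $u\notin t$, let $ut$ be the cone on $t$ with vertex $u$. From $d^2=0$, $\partial^2=0$ and $\partial(ut)=t-u\partial t$ we get $\lambda(t,x)=\lambda(u\partial t,x)-\lambda(ut,dx)$. So only the relators $\lambda(ut',x)$ are needed. Each of them expresses one symbol $[t',x]$ with $u\notin t'$ through symbols whose face contains $u$. Thus $X(u,v)$ is the direct sum of copies of $X^q$ indexed by the sequences $u=t_0<\cdots<t_q\leq v$.

It follows that $(Y\tl X)^n$ is the direct sum of the spaces $G^{|S'|+|S''|-1}\otimes X^q$ over the triples $(S',t,S'')$ with $\max S'=t_0$ and $t_q\leq\min S''$. Inner cofaces act by moving the triple. Every triple is obtained in exactly one way from a triple whose three members together cover the ambient interval. Such a triple gives $g\diamond_{t_0}x$ if $t_q=\min S''$, and $g\diamond_{t_0}x^*$ otherwise.

(2) Equations (\ref{ra})--(\ref{rc}) show that $\kappa$ is a chain map. By (1), both sides are exact in $X$ and commute with direct sums. Let $\mathbb S^q$ be $k$ placed in degree $q$, and let $\mathbb D^q$ be the acyclic complex $k\to k$ in degrees $q,q+1$. Every complex is a direct sum of these, and there are exact sequences $0\to\mathbb S^{q+1}\to\mathbb D^q\to\mathbb S^q\to0$. It is therefore enough to treat all $\mathbb D^q$ and $\mathbb S^1$. We use the fact that, for each $a\geq0$, the complex
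\begin{equation}\label{tail}
0\to Y^a\to Y^{a+1}\to Y^{a+2}\to\cdots,\qquad\mbox{with differential }\sum_{j>a}(-1)^j\partial_j,
\end{equation}
is exact. A contracting homotopy is $(-1)^{a+1}$ times the $a$-th codegeneracy.

Let $X=\mathbb D^q$, with basis $x,dx$. Relation (\ref{rel}) just eliminates the symbols containing $dx$, so $(Y\tl X)^n=\bigoplus_{t_0<\cdots<t_q}Y^{t_0+1+n-t_q}$. Filter this complex by $t_q$; the filtration is finite in each degree. The cofaces $\partial_j$ with $j\leq t_q$ increase $t_q$. The others fix $t$ and act on $y$ as the cofaces of index greater than $t_0+1$. Up to signs and shifts, the associated graded complex is thus a sum of complexes (\ref{tail}) with $a=t_0+1$. Hence $Y\tl X$ is acyclic, and so is $Y\otimes X$.

Let $X=\mathbb S^1$, with basis $x$. The relations in $X(u,v)$ say that $[(t_0,t_1),x]$ is an additive function of the interval $[t_0,t_1]$. The intervals of length one therefore give a basis, and $(Y\tl X)^n=\bigoplus_{a<n}Y^n\diamond_ax$, each summand being a copy of $Y^n$. By (\ref{ra})--(\ref{rc}),
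$$
d(y\diamond_ax)=\sum_{j\leq a+1}(-1)^j(\partial_jy)\diamond_{a+1}x+\sum_{j>a}(-1)^j(\partial_jy)\diamond_ax .
$$
Filter $Y\tl X$ by $a$, and $Y\otimes X$ by the degree in $Y$. On the $a$-th graded piece, $\kappa$ is the map $\partial_{a+1}$ from $Y^a$ to the complex $Y^{a+1}\to Y^{a+2}\to\cdots$. This is a quasi-isomorphism by (\ref{tail}).
\end{proof}

\noindent{\it Proof of Proposition~\ref{free}.}
By Lemma~\ref{coh}(1), $W_r(X)$ is spanned by composites that begin with $\iota$ and continue with copies of $\pi$ and $r$ elements of $X$. Lemma~\ref{span} and induction give $W_r(X)=\langle G_r(X)\rangle$.

To prove freeness we let $W(X)$ act on the model, as in van der Waerden's proof of the normal form in a free product. Let $M_0$ be the constant cosimplicial space $k$, which is freely generated by its parts of degrees $0$ and $1$. Put $M_r=M_{r-1}\tl X$ and $M=\bigoplus_rM_r$. By Lemma~\ref{model}(1), $M_r$ is freely generated by $G_r(X)$ for $r\geq1$.

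Let $\mathcal E^q$ be the space of families $\phi$ of linear maps $\phi_i:M^p\to M^{p+q-1}$, $0\leq i<p$, that satisfy (\ref{ra}) and (\ref{rb}) with $\phi_i(y)$ in place of $y\diamond_ix$. Put
$$
(\phi\diamond_l\chi)_i=\chi_{i+l}\,\phi_i,\qquad \pi_i=\partial_{i+1},\qquad \iota_i={\rm id}.
$$
The first family lies in $\mathcal E$ by (\ref{ra}) and (\ref{rb}) for $\phi$ and $\chi$, and the second by the cosimplicial identities. Axiom (W1) is the associativity of composition. The two cases of (W2) follow from (\ref{ra}) and (\ref{rb}), and (W3) reads $\partial_{i+1}\partial_{i+1}=\partial_{i+2}\partial_{i+1}$. So $\mathcal E$ is a weak comp algebra. By (\ref{rc}), $x\mapsto(-\diamond_ix)_i$ is a chain map $X\to\mathcal E$, and it extends to a morphism $W(X)\to\mathcal E$.

Let $\Phi:W(X)\to M$ be this morphism followed by $\phi\mapsto\phi_0(1)$, where $1\in M_0^1$. Then $\Phi$ commutes with all cofaces. For the outer ones this uses (\ref{ra}), (\ref{rb}) and $\partial_01=\partial_11=\partial_21$. Moreover, $\Phi$ sends each word to the generator of $M$ with the same name. This proves (1). It also shows that $\Phi$ identifies $W_r(X)$ with $M_r$ for $r\geq1$, and $W_0(X)$ with the part of $M_0$ in positive degrees.

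In the latter complex $d$ is the identity in odd degrees and zero in even degrees, so it is acyclic. Finally, $\Phi(x)=\kappa(1\otimes x)$ with $1\in M_0^0$, and $\Phi(w\cup x)=\kappa(\Phi(w)\otimes x)$. Since the cohomology of $M_0$ is spanned by $1\in M^0_0$, part (2) follows from Lemma~\ref{model}(2) by induction on $r$.
\hfill$\square$\vskip4mm

The construction $\tl$ commutes with direct sums in each variable. Hence, if $X=\bigoplus_lX_l$ is a direct sum of complexes, the quasi-isomorphism of Proposition~\ref{free}(2) splits as a direct sum of quasi-isomorphisms
\begin{equation}\label{multi}
X_{l_1}\otimes\cdots\otimes X_{l_r}\longrightarrow W(X_{l_1},\ldots,X_{l_r}).
\end{equation}
The target is the subcomplex freely generated by the words with $x_j\in X_{l_j}$.

\section{Classification of weak comp algebras}
For a dg algebra $R$, let $U(R)$ be the quotient of $W(R)$ by the ideal $J$ generated by the elements $x\cup x'-xx'$, $x,x'\in R$. The functor $U$ is left adjoint to $V\mapsto(V,\cup)$.

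\begin{theorem}\label{equiv}
For every dg algebra $R$ and every weak comp algebra $V$ with identity, the natural morphisms
$$
R\to(U(R),\cup),\qquad U(V,\cup)\to V
$$
are quasi-isomorphisms. Hence the two functors become mutually inverse equivalences when quasi-isomorphisms are inverted. In particular, $V$ and $V'$ are quasi-isomorphic as weak comp algebras if and only if $(V,\cup)$ and $(V',\cup)$ are quasi-isomorphic as dg algebras.
\end{theorem}

We prove this in two steps, the first of which is a statement of Poincar\'e--Birkhoff--Witt type. Write $W_r=W_r(R)$, and let $U_r$ be the image of $W_0\oplus\cdots\oplus W_r$ in $U(R)$. Say that a word has a {\em link} at $j$ if $z_j=x_j^*$ and $i_{j+1}=i_j+q_j$. For $S\subseteq\{1,\ldots,r-1\}$, let $W_{r,S}\subseteq W_r$ be generated under inner cofaces by the words with a link at every $j\in S$.

Links record cup products. For $x\in R^q$ we have $(x\cup x')^*=x^{**}\diamond_qx'=(x^*\diamond_q\pi)\diamond_qx'=x^*\diamond_qx'^*$, and so (W1) gives
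\begin{equation}\label{link}
y\diamond_i(x\cup x')=y\diamond_ix^*\diamond_{i+q}x',\qquad y\diamond_i(x\cup x')^*=y\diamond_ix^*\diamond_{i+q}x'^* .
\end{equation}

\begin{lemma}\label{pbw}
There are isomorphisms of complexes $U_1\cong W_0\oplus W_1$ and, for $r\geq2$, $U_r/U_{r-1}\cong W_r/\sum_{j=1}^{r-1}W_{r,\{j\}}$.
\end{lemma}
\begin{proof}
The elements $x\cup x'-xx'$ span a subcomplex $I$ of $W(R)$. By Lemma~\ref{coh}(1), $J$ is spanned by the composites that begin with $\iota$ and continue with copies of $\pi$, elements of $R$ and one element of $I$. Apply Lemma~\ref{span} to the subcomplexes $R$ and $I$, and use (\ref{link}). This gives $J=\langle J_0\rangle$, where $J_0\subseteq G=\bigoplus_rG_r(R)$ is spanned by the differences between a word with a link and its {\em contraction} at that link. The contraction replaces the linked letters $x_j^*,z_{j+1}$ by the single letter $x_jx_{j+1}$, inserted at $i_j$ and starred exactly when $z_{j+1}$ is starred.

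Contraction neither creates nor destroys other links. Indeed, a link with the preceding letter involves the new letter only through its index $i_j$. A link with the following letter involves it only through its star and the number $i_j+q_j+q_{j+1}=i_{j+1}+q_{j+1}$. Since $R$ is associative, contracting all links gives a well-defined projection of $G$ onto the span $G^{\rm red}$ of the words without links. Its kernel is $J_0$.

Thus $G=G^{\rm red}\oplus J_0$, and $W(R)=\langle G^{\rm red}\rangle\oplus J$ by Proposition~\ref{free}(1). Contraction lowers the weight. Therefore $U_r$ is freely generated by the words without links of weight at most $r$, and the kernel of $W_r\to U_r/U_{r-1}$ is generated by the words with at least one link.
\end{proof}

\begin{lemma}\label{acyc}
For $r\geq2$ the complex $W_r/\sum_{j=1}^{r-1}W_{r,\{j\}}$ is acyclic.
\end{lemma}
\begin{proof}
Let $X=\bigoplus_{l\geq1}R^{\otimes l}$. Iterated cup products define a chain map $X\to W(R)$, and hence a morphism $W(X)\to W(R)$. Given $S$, divide $1,\ldots,r$ into consecutive blocks by joining $j$ to $j+1$ whenever $j\in S$. Let $l_1,\ldots,l_s$ be the sizes of the blocks. By (\ref{link}), the morphism identifies the space of words generating $W(R^{\otimes l_1},\ldots,R^{\otimes l_s})$ with the space of words generating $W_{r,S}$. By Proposition~\ref{free}(1) it identifies the two complexes.

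Let $P\subseteq W_r$ be the image of $R^{\otimes r}$ under the iterated cup product. This map is injective, since $x_1\cup\cdots\cup x_r$ is a word. By (\ref{multi}), $P\subseteq W_{r,S}$ and $W_{r,S}/P$ is acyclic for every $S$. This includes $W_{r,\emptyset}=W_r$.

All the $W_{r,S}$ are partial sums of one direct sum decomposition of the graded space $W_r$, so
$$
(W_{r,S_1}+\cdots+W_{r,S_a})\cap W_{r,S}=W_{r,S_1\cup S}+\cdots+W_{r,S_a\cup S}.
$$
The Mayer--Vietoris sequence and induction on $a\geq1$ now show that every complex $(W_{r,S_1}+\cdots+W_{r,S_a})/P$ is acyclic. The complex in the lemma is thus the quotient of an acyclic complex by an acyclic subcomplex.
\end{proof}

\noindent{\it Proof of Theorem~\ref{equiv}.}
By Proposition~\ref{free}(2) and Lemma~\ref{pbw}, $R\to U_1$ is a quasi-isomorphism. By Lemmas~\ref{pbw} and \ref{acyc}, so is each inclusion $U_{r-1}\to U_r$ with $r\geq2$. Since $U(R)$ is the union of the $U_r$, the first morphism is a quasi-isomorphism. In particular $U$ preserves quasi-isomorphisms. The second morphism is a quasi-isomorphism because the composite $V\to U(V,\cup)\to V$ is the identity.
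\hfill$\square$\vskip4mm

Our first application is that no operation other than the cup product survives in cohomology.

\begin{corollary}\label{ops}
Consider maps $H^{m_1}(V)\times\cdots\times H^{m_r}(V)\to H^n(V)$, not assumed multilinear, that are defined for all weak comp algebras $V$ with identity and commute with their morphisms. Every such family is given by a unique non-commutative polynomial without constant term, evaluated by means of $\cup$. In particular, every natural bilinear operation of degree $-1$ is zero.
\end{corollary}
\begin{proof}
Let $R$ be the free non-unital algebra on $x_1,\ldots,x_r$, with $\deg x_j=m_j$ and $d=0$. By Theorem~\ref{equiv}, $H(U(R))=R$. The value of the operation at $(x_1,\ldots,x_r)$ is therefore a uniquely determined polynomial $Q$. Any cocycles $f_j\in V^{m_j}$ define a morphism $U(R)\to V$ with $x_j\mapsto f_j$, so the operation is given by $Q$ on every $V$. If the operation is bilinear, then $Q(x+x',y)=Q(x,y)+Q(x',y)$ in a free algebra, and likewise in $y$. This forces $Q$ to be a combination of $xy$ and $yx$, both of which have degree $m_1+m_2$.
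\end{proof}

Thus the Gerstenhaber bracket of comp algebras has no natural extension to weak comp algebras.

The second application makes (\ref{twist}) an equality of cochains in a suitable model. It uses cosimplicial algebras, whose homotopy category was shown by Castiglioni and Corti\~nas \cite{CC} to be equivalent to that of dg algebras. We need only the following classical facts, dual to those in \cite[Chapter~VIII]{M} and \cite[Chapter~8]{W}. The normalised complex $N$ is an equivalence from cosimplicial vector spaces to complexes, with inverse $K$, and $NY\subseteq Y$ is a quasi-isomorphism. The shuffle map $\nabla:N(Y\otimes Z)\to NY\otimes NZ$, where $Y\otimes Z$ is formed degreewise, is coassociative and symmetric. It is left inverse to the Alexander--Whitney map.

\begin{corollary}\label{strict}
Every weak comp algebra $V$ with identity is naturally quasi-isomorphic to a weak comp algebra $V'$ with the following property. The complex $V$ embeds quasi-isomorphically in $V'$, and for $f\in V^m$, $g\in V^n$ the products of $V'$ satisfy
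$$
f\cup g=(-1)^{mn}g\sqcup f .
$$
Moreover, $(V,\cup)$ and $(V,\sqcup)^\op$ are naturally quasi-isomorphic as dg algebras.
\end{corollary}
\begin{proof}
Let $Y$ be a unital cosimplicial algebra. Write $f_{(j_0,\ldots,j_m)}$ for the image of $f\in Y^m$ under the monotone map with values $j_0,\ldots,j_m$. For $f\in Y^m$, $g\in Y^n$ put
$$
f\diamond_ig=f_{(0,\ldots,i,i+n,\ldots,m+n-1)}\,g_{(i,\ldots,i+n)}\in Y^{m+n-1},
$$
and let $\iota$ and $\pi$ be the units of $Y^1$ and $Y^2$. The two sides of (W1) are the same product of three factors. The two sides of (W2) differ only in the order of the last two factors, one of which is $1$. Both sides of (W3) are $1$. So $Y$ is a weak comp algebra, and
\begin{equation}\label{aw}
f\cup g=f_{(0,\ldots,m)}\,g_{(m,\ldots,m+n)},\qquad g\sqcup f=f_{(n,\ldots,m+n)}\,g_{(0,\ldots,n)} .
\end{equation}

Let $R=(V,\cup)$. Give $KR$ the associative product whose normalisation is $\nabla$ followed by the product of $R$. Let $Y=KR\oplus k$ be obtained by adjoining a unit in each degree. Omitting the summand $k$ in degree zero leaves a weak comp subalgebra $V'$, and $R=NKR\subseteq V'$ is a quasi-isomorphism.

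By (\ref{aw}) and the properties of $\nabla$, for $f,g\in R$ both $f\cup g$ and $(-1)^{mn}g\sqcup f$, computed in $V'$, equal the product in $R$. We therefore get morphisms $V\leftarrow U(R)\to V'$, which are quasi-isomorphisms by Theorem~\ref{equiv}. They yield the chain of quasi-isomorphisms
$$
(V,\sqcup)^\op\leftarrow(U(R),\sqcup)^\op\to(V',\sqcup)^\op\leftarrow R=(V,\cup).
$$
\end{proof}

The definition in \cite{B} does not ask for an identity, and the classification extends to that generality. Let $k\iota$ be the one-dimensional weak comp algebra with $\pi=0$. As a dg algebra it is $k$ in degree one.

\begin{corollary}
After quasi-isomorphisms are inverted, the category of weak comp algebras, with no identity required, is equivalent to the category of dg algebras equipped with a morphism to $k\iota$.
\end{corollary}
\begin{proof}
Adjoining an identity, $V\mapsto V\oplus k\iota$, is an equivalence onto the category of weak comp algebras with identity equipped with a morphism to $k\iota$. Its inverse takes the kernel, and both functors preserve quasi-isomorphisms. The adjunction of Theorem~\ref{equiv} passes to objects over $k\iota$ with the same unit and counit.
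\end{proof}

\section{The cochain algebra of a coalgebra-Galois extension}
For a $C$-Galois extension $B\subseteq A$, \cite[Proposition~2.6]{B} computes $H^0_\psi(A)$, and it computes the higher groups when $B=k$. The next proposition identifies the whole dg algebra.

\begin{proposition}\label{galois}
Let $B\subseteq A$ be a $C$-Galois extension with $A$ projective as a left $B$-module, and let $\psi$ be its canonical entwining map. Then $(C_\psi(A),\cup)$ is quasi-isomorphic to $C(B,A)$.
\end{proposition}
\begin{proof}
Let $L^n=\Hom(A^{\otimes(n+1)},A)$. For $\phi\in L^m$, $\chi\in L^n$ put
\begin{align*}
d\phi(a^0,\ldots,a^{m+1})&=\sum_{i=0}^m(-1)^i\phi(\ldots,a^ia^{i+1},\ldots)+(-1)^{m+1}\phi(a^0,\ldots,a^m)a^{m+1},\\
(\phi\chi)(a^0,\ldots,a^{m+n})&=(-1)^{mn}\phi\bigl(\chi(a^0,\ldots,a^n),a^{n+1},\ldots,a^{m+n}\bigr).
\end{align*}
Then $L$ is the opposite of the dg algebra $C(A,{\rm End}_k(A)^\op)$, where $A$ acts on itself by right multiplication. As a complex, $L$ consists of the right $A$-linear maps from the bar resolution of $A$ to $A$. Hence left multiplication defines a quasi-isomorphism of dg algebras $A\to L$. The centraliser $L^B$ of $B$ consists of the maps that are left $B$-linear in $a^0$.

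Since $\can$ is bijective, the formula
$$
\tilde f(a^0,\ldots,a^m)=a^0_{(0)}f(a^0_{(1)},a^1,\ldots,a^m)
$$
defines a bijection $C_\psi(A)\to L^B$. By (\ref{d0}) and (\ref{module}) it sends $\partial_0f$ to $\tilde f(a^0a^1,a^2,\ldots)$, and so it is a chain map. By (\ref{sq}) and (\ref{module}) it sends $g\sqcup f$ to $\tilde f(\tilde g(a^0,\ldots,a^n),a^{n+1},\ldots)$. Thus $(C_\psi(A),\sqcup)^\op\cong L^B$.

Let $C(B,L)$ be the dg algebra of Hochschild cochains of $B$ with values in $L$. It is the total complex of the first quadrant double complex $\Hom(B^{\otimes p},L^q)$. The two edges give morphisms of dg algebras
$$
L^B\to C(B,L)\leftarrow C(B,A).
$$
The right one is a quasi-isomorphism because $A\to L$ is. The left one is a quasi-isomorphism because $HH^p(B,L^q)=\Ext^p_B(A^{\otimes(q+1)},A)=0$ for $p>0$. Corollary~\ref{strict} completes the proof.
\end{proof}

Galois extensions are plentiful: a free extension of the right rank becomes Galois on passing to matrices. The proof constructs a convolution invertible map, as in the theory of cleft extensions.

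\begin{lemma}\label{cleft}
Let $C$ be a non-zero coalgebra. Let $B\subseteq A$ be algebras such that $A$ has a left $B$-basis of cardinality $\dim C$ containing $1$. Then, for some $n\geq1$, $M_{2n}(B)\subseteq M_{2n}(A)$ is a $C$-Galois extension.
\end{lemma}
\begin{proof}
Choose a $C$-comodule of finite dimension $n\geq1$. Its coefficients $c_{pq}$ have coproduct $\sum_lc_{pl}\otimes c_{lq}$ and counit $\delta_{pq}$. Replace $A,B$ by $M_n(A),M_n(B)$. The hypothesis persists, and $B$ now contains matrix units $e_{pq}$. Put $\xi=\sum_{p,q}e_{qp}\otimes c_{pq}\in B\otimes C$.

For a linear map $\phi:C\to A$ define $\hat\phi:B\otimes C\to A$ by $b\otimes c\mapsto b\phi(c)$. Since $\hat\eps(\xi)=1$, we have $B\otimes C=B\xi\oplus(B\otimes\ker\eps)$, with $B\xi$ free on $\xi$. We can therefore choose $\phi$ so that $\hat\phi$ is bijective and $\hat\phi(\xi)=1$. Its convolution square $\chi=\phi*\phi$ satisfies
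$$
\hat\chi(\xi)=\sum_{p,l,q}e_{qp}\phi(c_{pl})\phi(c_{lq})=\sum_{l,q}e_{ql}\,\hat\phi(\xi)\,\phi(c_{lq})=1 .
$$
The map
$$
\gamma=\begin{pmatrix}\eps&0\\ \phi&\eps\end{pmatrix}*\begin{pmatrix}\eps&\phi\\0&\eps\end{pmatrix}=\begin{pmatrix}\eps&\phi\\ \phi&\eps+\chi\end{pmatrix}:C\to M_2(A)
$$
is convolution invertible. We claim that $\hat\gamma:M_2(B)\otimes C\to M_2(A)$ is bijective. On each row it is the map
$$
(B\otimes C)^{\oplus2}\to A^{\oplus2},\qquad(x,y)\mapsto\bigl(\hat\eps(x)+\hat\phi(y),\ \hat\phi(x)+\hat\eps(y)+\hat\chi(y)\bigr).
$$
This sends $(b\xi,b'\xi)$ to $(b+b',b+2b')$, so it maps $(B\xi)^{\oplus2}$ bijectively onto $B^{\oplus2}$. On the quotients it induces $(x,y)\mapsto(\hat\phi(y),\hat\phi(x)+\hat\chi(y))$. That map is triangular and hence bijective, which proves the claim.

Write $A'=M_2(A)$ and $B'=M_2(B)$. Define a left $B'$-linear coaction on $A'$ by $\rho(b\gamma(c))=b\gamma(c_{(1)})\otimes c_{(2)}$. Under the identification $A'\otimes_{B'}A'\cong A'\otimes C$ given by $\hat\gamma$, the map $\can$ becomes $a\otimes c\mapsto a\gamma(c_{(1)})\otimes c_{(2)}$. It is bijective because $\gamma$ is invertible. Finally, if $\rho(x)=x\rho(1)$, then $1\otimes x=x\otimes1$ in $A'\otimes_{B'}A'$. As $A'$ has a left $B'$-basis containing $1$, this forces $x\in B'$.
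\end{proof}

Passing to matrices does not change Hochschild cochains up to quasi-isomorphism. We record a slightly more general form of this standard fact.

\begin{lemma}\label{kunneth}
Let $T\subseteq T'$ be algebras with $\dim T<\infty$ and $HH^*(T,T')=k$. For any algebras $B\subseteq A$ there is a quasi-isomorphism of dg algebras $C(B,A)\to C(B\otimes T,A\otimes T')$.
\end{lemma}
\begin{proof}
Send $f$ to the cochain $(b^1\otimes t^1,\ldots,b^n\otimes t^n)\mapsto f(b^1,\ldots,b^n)\otimes t^1\cdots t^n$. This respects products. The target is the diagonal of the bicosimplicial space $\Hom(B^{\otimes p},A\otimes C^q(T,T'))$. Our map is induced by the inclusion of the constant cosimplicial space $k$ in $C(T,T')$, which is a quasi-isomorphism by assumption. The Eilenberg--Zilber theorem \cite[Theorem~8.5.1]{W} identifies the cohomology of the diagonal naturally with that of the total complex, and the result follows.
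\end{proof}

\section{Realisation by entwining structures}
It remains to decide which of the homotopy types in Theorem~\ref{equiv} come from entwining structures.

\begin{theorem}\label{real}
Let $C$ be any coalgebra with $\dim C\geq2$.

(1) For every unital dg algebra $R$ there is a $C$-Galois extension $B\subseteq A$ such that $(C_\psi(A),\cup)$ is quasi-isomorphic to $R$, where $\psi$ is the canonical entwining map. In particular, every unital non-negatively graded algebra is isomorphic to some $(H_\psi(A),\cup)$.

(2) A weak comp algebra with identity is quasi-isomorphic to $C_\psi(A)$, for some algebra $A$ entwined with $C$, if and only if its cohomology algebra has a unit.
\end{theorem}

In view of Section~5, we have to present $R$ as the Hochschild cochain algebra of a free extension of prescribed rank. We encode the grading and the differential in an ungraded algebra, a device familiar from Pareigis's description of complexes as comodules \cite{P}. Infinite matrices give control of the rank.

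\begin{lemma}\label{central}
Let $R$ be a unital dg algebra with $\dim R\geq2$, and let $\nu\geq2$ be a cardinal. There are algebras $B\subseteq A$ such that $A$ has a left $B$-basis of cardinality $\nu$ containing $1$, together with a quasi-isomorphism of dg algebras $R\to C(B,A)$.
\end{lemma}
\begin{proof}
Suppose first that $\nu$ is finite. Let $\tilde R=R\oplus\theta R$ be the graded algebra obtained by adjoining an element $\theta$ of degree one with
$$
\theta^2=0,\qquad\theta r-(-1)^nr\theta=dr\quad(r\in R^n).
$$
It is the quotient of an Ore extension of $R$ by the central element $\theta^2$. Let $\Omega$ be an infinite set with $|\Omega|\geq\dim R$. For a graded subspace $Z\subseteq\tilde R$, let $\Mat(Z)$ consist of the matrices indexed by $\mathbb Z\times\Omega$ that have finitely many non-zero entries in each row, and whose entry at $((i,\omega),(j,\omega'))$ lies in $Z^{j-i}$. Define algebras
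$$
E=\Mat(k)\ \subseteq\ B=\Mat(k\oplus k\theta)\ \subseteq\ A=\Mat(\tilde R).
$$
For a sequence $s=(s_i)_{i\in\mathbb Z}$ in $\tilde R^n$, let $[s]\in A$ have the entry $s_i$ at $((i,\omega),(i+n,\omega))$, for all $i$ and $\omega$, and zeros elsewhere. Then $[s]e=\sigma^n(e)[s]$ for $e\in E$, where $\sigma$ is the automorphism of $E$ that shifts its diagonal blocks. If $\Theta$ is the matrix of the constant sequence $\theta$, then $B=E\oplus\Theta E$ and $\Theta^2=0$.

{\it The basis.} Choose a graded complement $\bar R\neq0$ of $k$ in $R$. For fixed $i$, the possible $(i,\omega)$-th rows of matrices in $\Mat(\bar R)$ form a vector space of dimension $|\Omega|$, which does not depend on $\omega$. Index a basis of this space by $\{1,\ldots,\nu-1\}\times\Omega$. Let $w_l$ be the matrix whose $(i,\omega)$-th row is the basis vector with index $(l,\omega)$. Then $1,w_1,\ldots,w_{\nu-1}$ is a left $E$-basis of $\Mat(R)$. Left multiplication by $\Theta$ maps $\Mat(R)$ bijectively onto $\Mat(\theta R)$, so the same elements form a left $B$-basis of $A$.

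{\it Reduction to relative cochains.} The normalised bar resolution of $B$ relative to $E$ has the terms $P_n=B\otimes_EN_n\otimes_EB$, where $N_n=(B/E)^{\otimes_En}$. The right $E$-module $N_n$ is free on $\Theta^{\otimes n}$. Since $B$ is free over $E$ on both sides, $\Ext^*_{B^e}(P_n,A)=\Ext^*_{E^e}(N_n,A)$, where $B^e$ and $E^e$ are the enveloping algebras.

Fix $\omega_0\in\Omega$, and let $p_i\in E$ be the diagonal matrix unit at $(i,\omega_0)$. A matrix is an arbitrary family of rows. Hence $a\mapsto(v\mapsto va)$ is an isomorphism of $E$-bimodules $A\cong\prod_i\Hom(p_iE,p_iA)$. By adjunction, restriction gives $\Hom_{E^e}(N,A)\cong\prod_i\Hom_E(p_iN,p_iA)$ for every $E$-bimodule $N$. The functor $N\mapsto p_iN$ is exact and takes free bimodules to free right modules, so
$$
\Ext^*_{E^e}(N_n,A)\cong\prod_i\Ext_E^*(p_iN_n,p_iA).
$$
Now $p_iN_n\cong p_{i+n}E$ is projective. The right-hand side thus vanishes in positive degrees, and in degree zero it is $\prod_ip_iAp_{i+n}=\prod_i\tilde R^n$. A sequence $s$ corresponds to the bimodule map $\Theta^{\otimes n}\mapsto[s]$.

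It follows that $P_\bullet$ computes $HH^*(B,A)$. In other words, the inclusion in $C(B,A)$ of the dg subalgebra $\mathcal S=\Hom_{B^e}(P_\bullet,A)$ of normalised relative cochains is a quasi-isomorphism.

{\it Comparison with $R$.} Evaluating cochains at $(\Theta,\ldots,\Theta)$, we find for $s\in\mathcal S^n=\prod_i\tilde R^n$ that
$$
(ds)_i=\theta s_{i+1}-(-1)^ns_i\theta,\qquad(s\cup s')_i=s_is'_{i+n}.
$$
So the constant sequences in $R$ form a dg subalgebra isomorphic to $R$. If $s_i=r_i+\theta r_i'$ with $r_i,r_i'\in R$, then
$$
(ds)_i=dr_i+\theta(r_{i+1}-r_i-dr_i').
$$
Hence $\mathcal S$ is the shifted mapping cone of the chain map $(r_i)\mapsto(r_{i+1}-r_i)$ on $\prod_{\mathbb Z}R$. This map is surjective and its kernel consists of the constant sequences. Therefore $R\to\mathcal S$ is a quasi-isomorphism, which proves the lemma for finite $\nu$.

{\it Infinite rank.} Let $T$ be the algebra of upper triangular $2\times2$ matrices, with basis $e_1,e_2,t=e_1te_2$. For a $T$-bimodule $M$, the groups $HH^*(T,M)$ are the cohomology of the complex
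$$
e_1Me_1\oplus e_2Me_2\to e_1Me_2,\qquad(x,y)\mapsto ty-xt,
$$
of normalised cochains relative to the separable subalgebra $ke_1\oplus ke_2$. For $M=T$ the cohomology is $k$. For $M_j=Te_j\otimes e_jT$, $j=1,2$, the map is an isomorphism of one-dimensional spaces. Moreover $M_1\oplus M_2\oplus M_2$ is free of rank two as a left $T$-module.

Let $T'$ be the square-zero extension of $T$ by the direct sum of $\nu$ copies of this bimodule. Then $HH^*(T,T')=k$, and $T'$ has a left $T$-basis of cardinality $\nu$ containing $1$. Take the extension of rank two constructed above, tensor it with $T\subseteq T'$, and apply Lemma~\ref{kunneth}.
\end{proof}

\noindent{\it Proof of Theorem~\ref{real}.}
(1) If $R=0$, take $A=0$. If $R=k$, replace it by its square-zero extension by a non-zero acyclic complex. We may then apply Lemma~\ref{central} with $\nu=\dim C$. By Lemma~\ref{cleft} the resulting extension becomes $C$-Galois after tensoring with some $M_{2n}(k)$, and it remains free. By Lemma~\ref{kunneth} with $T=T'=M_{2n}(k)$, its Hochschild cochain algebra is still quasi-isomorphic to $R$. Now apply Proposition~\ref{galois}.

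(2) The condition is necessary because $H_\psi(A)$ has a unit. Conversely, suppose that $H(V)$ has a unit. There are no coboundaries in degree zero, so this unit is an idempotent cocycle $e\in V^0$. The unital dg algebra $R=e\cup V\cup e$ is a direct summand of the complex $V$, with cohomology $e\cup H(V)\cup e=H(V)$. Thus $R\to(V,\cup)$ is a quasi-isomorphism. By (1), $(V,\cup)$ is quasi-isomorphic to some $(C_\psi(A),\cup)$. By Theorem~\ref{equiv}, $V$ and $C_\psi(A)$ are then quasi-isomorphic as weak comp algebras.
\hfill$\square$\vskip4mm

The hypothesis on $C$ cannot be weakened. If $\dim C=1$, then $H_\psi(A)$ is the Hochschild cohomology of $A$, which is graded commutative \cite{G}. For every coalgebra of larger dimension, Theorems~\ref{equiv} and \ref{real} put the quasi-isomorphism classes of the weak comp algebras $C_\psi(A)$ in bijection with those of the dg algebras with unital cohomology.

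\end{document}
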